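\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{noitemsep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cst}[1]{\mathsf{#1}}
\newcommand{\AAA}{\mathfrak{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
\newcommand{\tab}{\mathit{tab}}
\newcommand{\code}{\mathit{code}}
\newcommand{\dom}{\operatorname{dom}}

\title{Sampling Lambda-Expressions:\\ An Ackermann Reduction for Higher-Order Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
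Reasoning with functional extensionality can diverge even on ground problems,
because witnesses for the difference of two functions create new
$\lambda$-expressions, which call for new witnesses. We prove that this regress
can always be cut off. For every quantifier-free formula of classical
higher-order logic, with $\lambda$-expressions, Booleans, and uninterpreted
symbols of arbitrary types, one can compute a number $m$ such that replacing
each $\lambda$-expression by the table of its values at $m$ fresh sample points
preserves and reflects satisfiability. The resulting formula is ground and
first-order. The same $m$ works over every first-order background structure,
for Henkin and for standard semantics. Consequently, quantifier-free
higher-order logic has the finite model property, and it is decidable modulo
every theory whose quantifier-free first-order fragment is decidable, including
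linear integer arithmetic.
\end{abstract}

\section{Introduction}

The $\lambda$-superposition calculus \cite{hosup} and its optimistic variant
\cite{optimistic} extend superposition \cite{bg94} to classical higher-order
logic. Functional extensionality is among their main sources of explosion. When
a symbol takes different values on two functions, a prover must come up with a
point at which the functions differ. The optimistic calculus of Bentkamp,
Blanchette, Hetzenberger, and Waldmann names this point by a Skolem term
$\cst{diff}(s,t)$ and postpones reasoning about it. This leaves a basic question
untouched: How many such points are needed?

The question arises already for ground problems. In first-order logic, these
are the easy case. Ackermann's reduction \cite{ackermann} removes the
uninterpreted symbols, and what remains can be given to a decision procedure for
the background theory. Once $\lambda$-expressions may occur as arguments, two
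effects feed each other:
\begin{itemize}
\item any two applications of a symbol that have different values require a
  witness; and
\item substituting the witness into the $\lambda$-expressions creates new
  applications, which must be compared with all the old ones, including those
  they came from.
\end{itemize}

\begin{exa}\label{ex:intro}
Consider the following formulas, where $\cst p:(\iota\to o)\to o$:
\[
(1)\ \ \cst p\,(\lambda x.\ \cst p\,(\lambda y.\ y\approx \cst f\,x))
\qquad\qquad
(2)\ \ \neg\,\cst p\,(\lambda y.\ y\approx \cst f\,\cst a)
\]
The two outer arguments of $\cst p$ must differ at some point $\cst d$. Hence
exactly one of $\cst d\approx\cst f\,\cst a$ and
$\cst p\,(\lambda y.\ y\approx\cst f\,\cst d)$ is true. In the first case, we
obtain a copy of (2) with $\cst d$ in place of $\cst a$. This copy must again be
compared with (1), and so on forever.
\end{exa}

In this article, we show that finitely many witnesses always suffice, and that a
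sufficient number can be computed from the formula alone. Our translation,
\emph{sampling} (Section~\ref{sec:translation}), introduces $m$ fresh symbols
per type and replaces each $\lambda$-expression by the tuple of its values at
these symbols. The main result, Theorem~\ref{thm:main}, states that for a
computable $m$, the translation is equisatisfiable with the input over every
first-order background structure. It has the following consequences:
\begin{itemize}
\item Existential quantifiers of arbitrary types in front of a quantifier-free
  formula can be effectively replaced by first-order existential quantifiers.
\item Quantifier-free higher-order logic is decidable modulo a theory exactly
  when quantifier-free first-order logic is. Nothing else is required of the
  theory, and its symbols may be applied to $\lambda$-bound variables.
\item Without a background theory, the logic has the finite model property.
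\item For problems that consist of arbitrary first-order axioms and a
  quantifier-free higher-order formula, first-order superposition is
  refutationally complete after sampling. It needs no extensionality axiom or
  rule and no higher-order unification.
\end{itemize}
Soundness of the translation is easy (Section~\ref{sec:soundness}). Completeness
(Section~\ref{sec:completeness}) is the substance of the article. The result
does not extend to positive equations between functions, which make the problem
undecidable.

Several fragments of our logic are known to be decidable. Brown and Smolka
\cite{brown-smolka} give a tableau calculus for higher-order logic with equality
and quantifiers at base types only. They prove it complete for standard models
and show that it terminates on $\lambda$-free formulas, on disequations between
pure $\lambda$-terms, and on Bernays--Sch\"onfinkel--Ramsey formulas. The ground
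solver of Barbosa et al.\ \cite{barbosa} is $\lambda$-free as well, and the
logic of Bryant, Lahiri, and Seshia \cite{bryant} does not pass
$\lambda$-expressions to uninterpreted symbols. For equations between pure
terms, completeness for set-theoretic and for finite models is due to Friedman
\cite{friedman} and Statman \cite{statman82}. Breazu-Tannen \cite{tannen} adds
algebraic axioms, but no case distinctions. The results on the
$\lambda$-calculus with sums \cite{ghani,ds,adhs,scherer} cover case
distinctions on Booleans, but neither equality tests on individuals nor
background theories. We know of no published decision procedure for the whole
quantifier-free fragment, even without a background theory.

Our proof borrows from model theory and from query complexity. Generic
expansions by function symbols go back to Winkler \cite{winkler}. The link
between amalgamation and quantifier-free definability is due to Bacsich
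\cite{bacsich} and was developed for SMT by Bruttomesso, Ghilardi, and Ranise
\cite{bgr}. Coheirs and rich structures are standard tools \cite{tent-ziegler}.
Lemma~\ref{lem:sensitivity} is modeled on Nisan's comparison of block
sensitivity and certificates \cite{nisan}.

\section{Logic}\label{sec:logic}

We work in simple type theory with functional and Boolean extensionality.

\subsection{Syntax}

Types are built with $\to$ from \emph{base types}, one of which is the type $o$
of Booleans. Every type has the form $\sigma_1\to\cdots\to\sigma_k\to\beta$ with
$\beta$ a base type. We call the $\sigma_j$ its \emph{argument types} and $\beta$
its \emph{result type}. A type is \emph{first-order} if its argument types are
base types.

There are two kinds of symbols. \emph{Background symbols} have first-order
types. They include the truth values, the connectives, and equality $\approx$ at
each base type. They may also include if-then-else at base types, arithmetic
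operations, and so on. \emph{Free symbols} have arbitrary types. Terms are the
simply typed $\lambda$-terms over both kinds of symbols, and a \emph{formula} is
a closed term of type $o$. Since there are no quantifiers and no equality at
function types, all our formulas are quantifier-free.

Outermost existential quantifiers of any type can be represented by free
symbols. A negative literal $s\not\approx t$ of function type in a clause can be
replaced by $s\,\bar{\cst c}\not\approx t\,\bar{\cst c}$ with fresh free symbols
$\bar{\cst c}$. Our formulas therefore cover the finite sets of ground,
parameter-free clauses of Bentkamp et al.\ \cite{optimistic} in which equality
between functions occurs only in the form of negative literals.

We keep terms in $\eta$-long $\beta$-normal form. A term of base type then has
one of the forms
\[
\cst f\;t_1\,\cdots\,t_k
\qquad\qquad
h\;(\lambda\bar z_1.\,t_1)\,\cdots\,(\lambda\bar z_k.\,t_k)
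\]
where $\cst f$ is a background symbol, $h$ is a free symbol or a variable, the
$t_j$ have base types, and the tuples $\bar z_j$ may be empty.

\subsection{Semantics}

A \emph{background structure} $\AAA$ assigns a nonempty set to each base type
and a function to each background symbol. It interprets $o$ as $\{0,1\}$ and the
logical symbols as usual.

A \emph{Henkin model over $\AAA$} extends $\AAA$ by a set $\DD_{\sigma\to\tau}$
of functions from $\DD_\sigma$ to $\DD_\tau$ for each function type and by an
interpretation of the free symbols, in such a way that every term has a
denotation \cite{henkin}. The model is \emph{standard} if each
$\DD_{\sigma\to\tau}$ contains all functions.

\section{Translation}\label{sec:translation}

\subsection{Sampling}

Let $\varphi$ be a formula, and let $m\ge1$. Let $\Theta$ be the least set of
types that contains $o$ and the types of the symbols of $\varphi$ and that is
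closed under taking argument and result types. This set is finite and contains
the types of all variables bound in $\varphi$. For each $\sigma\in\Theta$, we
introduce $m$ fresh free symbols $\cst w^\sigma_1,\dots,\cst w^\sigma_m$ of type
$\sigma$, called \emph{samples}.

With each free symbol $h:\sigma_1\to\cdots\to\sigma_k\to\beta$ of $\varphi$ and
with each sample $h$ of such a type, we associate a first-order symbol $\hat h$
with result type $\beta$. It has one argument for each pair $(j,\bar{\cst w})$,
where $1\le j\le k$ and $\bar{\cst w}$ is a tuple of samples whose types are the
argument types of $\sigma_j$. The type of this argument is the result type of
$\sigma_j$.

\begin{defi}[Sampling]
For closed terms of base type, we define
\begin{align*}
[\cst f\;t_1\,\cdots\,t_k] &= \cst f([t_1],\dots,[t_k])\\
[h\;(\lambda\bar z_1.\,t_1)\,\cdots\,(\lambda\bar z_k.\,t_k)]
  &= \hat h\bigl(([t_j\{\bar z_j\mapsto\bar{\cst w}\}])_{j,\bar{\cst w}}\bigr)
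\end{align*}
We write $\varphi^{[m]}$ for $[\varphi]$.
\end{defi}

Substituting symbols for variables preserves normal forms and sizes, so the
recursion terminates. The result is a ground first-order formula over the
background symbols and the symbols $\hat h$. We say that it is
\emph{satisfiable over $\AAA$} if it is true in some expansion of $\AAA$.

Ackermann's reduction removes the symbols $\hat h$. It replaces the subterms
headed by them by fresh variables, adds implications stating that equal
arguments yield equal results, and quantifies the variables existentially. We
write $E_m(\varphi)$ for the resulting existential sentence over the background
symbols. Thus $\AAA\models E_m(\varphi)$ if and only if $\varphi^{[m]}$ is
satisfiable over $\AAA$.

The sentence $E_m(\varphi)$ implies $E_{m+1}(\varphi)$, because the functions
$\hat h$ can ignore all arguments that are indexed by an additional sample.

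\subsection{Main Results}

\begin{thm}\label{thm:main}
Given a formula $\varphi$, one can compute a number $m$ such that the following
are equivalent for every background structure $\AAA$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi$ is true in some Henkin model over $\AAA$;
\item $\varphi$ is true in some standard model over $\AAA$;
\item $\varphi^{[m]}$ is satisfiable over $\AAA$;
\item $\AAA\models E_m(\varphi)$.
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{ssec:full}. Background constants can
serve as parameters, so the theorem is a quantifier elimination result: If
$\bar h$ are the free symbols of $\varphi$, then $\exists\bar h.\,\varphi$ is
equivalent to $E_m(\varphi)$ in all standard models.

\begin{cor}\label{cor:decidable}
Let $\mathcal C$ be any class of background structures. Satisfiability of
formulas over members of $\mathcal C$, in Henkin or in standard semantics, is
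many-one equivalent to satisfiability of quantifier-free first-order formulas in
$\mathcal C$.
\end{cor}
\begin{proof}
Map $\varphi$ to the matrix of $E_m(\varphi)$. Conversely, a quantifier-free
first-order formula becomes a formula in our sense when its variables are read
as free symbols.
\end{proof}

In particular, quantifier-free higher-order logic is decidable modulo linear
integer arithmetic, real closed fields, bit vectors, arrays, algebraic
datatypes, and every combination of theories whose quantifier-free fragment is
decidable.

\begin{cor}\label{cor:fmp}
If the only background symbols are the logical ones and if-then-else, then
satisfiability is decidable, and every satisfiable formula has a standard model
whose domains are all finite.
\end{cor}
\begin{proof}
The sentence $E_m(\varphi)$ is existential, and its only operations are
equality, connectives, and if-then-else. If it has a model, it has one with at
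most one element per variable in each base type other than $o$, or a single
element if there is no such variable.
\end{proof}

\begin{cor}\label{cor:fo}
Let $\Gamma$ be any set of first-order sentences over the background symbols,
and let $m$ be as in Theorem~\ref{thm:main}. Then $\Gamma\cup\{\varphi\}$ has a
Henkin model if and only if $\Gamma\cup\{\varphi^{[m]}\}$ has a first-order
model.
\end{cor}
\begin{proof}
Apply the theorem to each background structure that satisfies $\Gamma$.
\end{proof}

\subsection{Examples}

\begin{exa}[Nested Applications]
Treat $\cst f$ and $\cst a$ in Example~\ref{ex:intro} as background symbols.
With one sample $\cst w$, the conjunction of (1) and (2) becomes
\[
\hat{\cst p}(\hat{\cst p}(\cst w\approx\cst f(\cst w)))
\;\land\;\neg\,\hat{\cst p}(\cst w\approx\cst f(\cst a))
\]
This is true if $\hat{\cst p}$ and $\cst f$ are identities and
$\cst w\ne\cst a$. In the corresponding higher-order model, $\cst p$ evaluates
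its argument at $\cst w$.
\end{exa}

\begin{exa}[Arithmetic]
Let $\cst h$ map predicates on numbers to numbers. Over the integers, the
formula stating that $\cst h\,(\lambda i.\ i<0)$, $\cst h\,(\lambda i.\ i<1)$,
and $\cst h\,(\lambda i.\ i<2)$ are pairwise distinct needs two samples, such as
$0$ and $1$. The formula
$\cst h\,(\lambda i.\ i+i\approx1)\not\approx\cst h\,(\lambda i.\ \bot)$ is
satisfiable over the rationals, using the sample $1/2$, but not over the
integers. The translation is the same for both structures, and it is the
first-order solver that tells them apart.
\end{exa}

\begin{rem}[Limits]
Positive equations of type $\iota\to\iota$ can express the relations of a
finitely presented semigroup, so admitting them makes satisfiability undecidable
\cite{post}. Moreover, the translation cannot run in elementary time. The
problem in Corollary~\ref{cor:fmp} contains $\beta\eta$-inequality of pure terms
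\cite{friedman}, which is not elementary \cite{statman79}.
\end{rem}

\section{Soundness}\label{sec:soundness}

\begin{lem}\label{lem:sound}
If $\varphi^{[m]}$ is satisfiable over $\AAA$ for some $m$, then $\varphi$ is
true in a standard model over $\AAA$.
\end{lem}
\begin{proof}
Fix an expansion of $\AAA$ that satisfies $\varphi^{[m]}$. We interpret the free
symbols and the samples by recursion on their types:
\[
h(g_1)\cdots(g_k)=\hat h\bigl((g_j(\bar{\cst w}))_{j,\bar{\cst w}}\bigr)
\]
The samples on the right have smaller types than $h$, so they have already been
interpreted. If $g_j$ is the denotation of $\lambda\bar z_j.\,t_j$, then
$g_j(\bar{\cst w})$ is the denotation of $t_j\{\bar z_j\mapsto\bar{\cst w}\}$. By
induction on size, every closed term $t$ of base type therefore has the same
value as $[t]$.
\end{proof}

\section{Completeness}\label{sec:completeness}

\subsection{Proof Outline}

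Given a model of $\varphi$, we must find one in which each free symbol inspects
its arguments at finitely many points only. We first reduce the setting to a
single oracle $F$ that maps functions to individuals, and we view the
applications of $F$ as first-order function symbols, graded by nesting depth
(Section~\ref{ssec:logics}).

The obstacle is that all depths share the same oracle. On a finite set of
points, an outer argument of $F$ may agree with an inner argument to which $F$
must give another value. We overcome this with a dichotomy. Each argument of $F$
is either equal to an argument of smaller depth, or it has many points at which
its value can be changed independently by altering $F$ one level down
(Section~\ref{ssec:sensitivity}). In the second case, $r$ such points offer
$2^r$ different tables. We arrange that only polynomially many inner tables
occur, so that one of the $2^r$ avoids them all (Section~\ref{ssec:model}).

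The dichotomy need not hold in the given model. We prove it in a sufficiently
rich extension, whose existence rests on an amalgamation property
(Section~\ref{ssec:amalgamation}). Finally, we return to higher-order logic and
obtain a computable bound by compactness (Section~\ref{ssec:full}).

\subsection{Logics and Encodings}\label{ssec:logics}

\subsubsection{Oracle Level}

Fix an infinite set $D$ and an element $0\in D$. Let $L_0$ be the first-order
language with a symbol for every function $D^p\to D$, where $p\ge0$. Let $T_0$ be
the complete theory of $D$ in this language. Since $L_0$ contains Skolem
functions, every substructure of a model of $T_0$ is an elementary substructure.
Definitions by cases on quantifier-free conditions can be written as terms.

The language $L_{k+1}$ extends $L_k$ by a function symbol $G_s$ for every
$L_k$-term $s(z,\bar y)$ with a designated variable $z$. The arity of $G_s$ is
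the length of $\bar y$, and $G_s(\bar y)$ stands for $F(\lambda z.\,s)$. The
\emph{size} of a term counts its symbols, including recursively those in
subscripts.

An \emph{oracle} on a model $M$ of $T_0$ is a function $F:M^M\to M$. It
interprets all the languages $L_k$ by
\[
G_s(\bar a)=F\bigl(z\mapsto s(z,\bar a)\bigr)
\]
The oracle is \emph{finitary} if there is a finite set $W\subseteq M$ such that
$F(g)$ depends only on the restriction of $g$ to $W$. The core of the
completeness proof is the following result.

\begin{thm}\label{thm:finitary}
If a closed $L_n$-term has the value $v$ under some oracle on $D$, then it has
the value $v$ under some finitary oracle on $D$.
\end{thm}

\subsubsection{First-Order Levels}

Let $T_k$ consist of $T_0$ and, for all symbols $G_s$ and $G_t$ of $L_k$, the
axiom
\[
\forall\bar x\,\bar y.\ \bigl(\forall z.\ s(z,\bar x)=t(z,\bar y)\bigr)
\longrightarrow G_s(\bar x)=G_t(\bar y)
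\]
Every oracle yields a model of $T_k$.

A \emph{$k$-structure} is a substructure of a model of $T_k$. Equivalently, it
is a model of the universal consequences of $T_k$. Hence $k$-structures are
closed under unions of chains. For $i\le k$, we regard a $k$-structure also as
an $i$-structure by taking the reduct. We write $\gen Ak$ for the
$L_k$-substructure generated by $A$. We write $\bar b\equiv^k_H\bar b'$ if
$\bar b$ and $\bar b'$ satisfy the same quantifier-free $L_k$-formulas with
parameters in $H$.

\begin{defi}[Names]
For $k\ge1$, a \emph{$k$-name over $A$} is a pair $\alpha=(s,\bar a)$ of an
$L_{k-1}$-term $s(z,\bar y)$ and a tuple of \emph{parameters} $\bar a$ from $A$.
In a $(k-1)$-structure containing $A$, the \emph{graph} of $\alpha$ is the
function $z\mapsto s(z,\bar a)$, and we write $\alpha(z)$ for $s(z,\bar a)$. In a
$k$-structure, the \emph{value} of $\alpha$ is $G_s(\bar a)$.
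\end{defi}

Every $k$-name is also a $(k+1)$-name, and there are no $0$-names. The axioms of
$T_k$ say that the value of a $k$-name depends only on its graph.

We evaluate terms from the inside out. When we reach a subterm $G_s(\bar t\,)$
whose arguments have evaluated to $\bar a$, we say that the evaluation
\emph{reads} the name $(s,\bar a)$, and we call the element returned for it the
\emph{answer}. The evaluation of an $L_k$-term reads finitely many $k$-names, and
its course is determined by the answers.

\subsection{Amalgamation}\label{ssec:amalgamation}

Let $\mu$ be a regular cardinal larger than the languages $L_k$. A set is
\emph{small} if its cardinality is less than $\mu$. Small sets generate small
substructures.

\begin{defi}[Rich Structures]
A $k$-structure $V$ is \emph{$\mu$-rich}, or just \emph{rich}, if for every small
substructure $H\subseteq V$, every small $k$-structure $M\supseteq H$ embeds into
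$V$ over $H$.
\end{defi}

\begin{lem}\label{lem:rich}
Let $V$ be a rich $k$-structure.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $V$ is a model of $T_k$.
\item A small set of quantifier-free formulas in one variable with parameters in
  $V$ is realized in $V$ if each of its finite subsets is.
\item If two $(k+1)$-names $(s,\bar a)$ and $(t,\bar b)$ have the same graph in
  $V$, then there is a quantifier-free $L_k$-formula $q$ such that
  $V\models q(\bar a,\bar b)$ and all $k$-structures satisfy
  \[
  \forall\bar x\,\bar y\,z.\ q(\bar x,\bar y)\longrightarrow s(z,\bar x)=t(z,\bar y)
  \]
\end{enumerate}
In particular, whether two $(k+1)$-names have the same graph in a rich
$k$-structure depends only on the quantifier-free $L_k$-type of their parameters.
\end{lem}
\begin{proof}
In each part, let $H$ be the substructure generated by the parameters involved.

(a) Suppose that two $k$-names have different values. A model of $T_k$ that
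contains $V$ has a point $z$ at which they differ. Embedding $\gen{H,z}k$ into
$V$ over $H$ yields such a point in $V$.

(b) By compactness, some $z$ in an elementary extension of $V$ realizes the
formulas. Embed $\gen{H,z}k$ into $V$ over $H$.

(c) By the same embedding argument, $T_k$ and the quantifier-free type of
$(\bar a,\bar b)$ are inconsistent with $s(z,\bar x)\ne t(z,\bar y)$. Compactness
yields $q$. The displayed sentence is universal, so it passes from the models of
$T_k$ to their substructures.
\end{proof}

To construct rich structures, we need amalgams. For the induction to go through,
they must be canonical at all levels simultaneously.

\begin{defi}[Uniform Amalgams]
Let $H\subseteq M$ be $k$-structures. A \emph{uniform amalgam} for $M$ over $H$
assigns to each $k$-structure $N\supseteq H$ a $k$-structure $M\otimes N$ such
that the following conditions hold:
\begin{enumerate}[label=(U\arabic*),leftmargin=3em]
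\item $M\otimes N$ is generated by copies of $M$ and $N$ whose intersection is
  exactly $H$.
\item For all $i\le k$ and all tuples $\bar b$ from $N$ and $\bar b'$ from $N'$,
  if $\bar b\equiv^i_H\bar b'$, then $\bar b\equiv^i_M\bar b'$, where the two
  sides are evaluated in $M\otimes N$ and $M\otimes N'$, respectively.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:amalg}
The following statements hold for every $k\ge0$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every extension $H\subseteq M$ of $k$-structures has a uniform amalgam.
\item For every $\mu$ as above, every $k$-structure has a $\mu$-rich extension.
\item A $\mu$-rich $k$-structure is also a $\mu$-rich $i$-structure for all
  $i\le k$.
\end{enumerate}
\end{prop}

The proof is by induction on $k$ and uses the next four lemmas. Each of them
states which instances of the proposition it assumes.

A function $g$ on a structure is \emph{$i$-invariant over $H$} if $g(z)=v$ and
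$(z,v)\equiv^i_H(z',v')$ imply $g(z')=v'$.

\begin{lem}[Definability]\label{lem:def}
Assume Proposition~\ref{prop:amalg} for all indices up to $l$. Let $V$ be a rich
$l$-structure, let $i\le l$, and let $H$ be a small $L_i$-substructure of $V$. If
the graph $g$ of an $(l+1)$-name over $V$ is $i$-invariant over $H$, then $g$ is
the graph of an $(i+1)$-name over $H$.
\end{lem}
\begin{proof}
Fix $z$, and let $v=g(z)$ and $K=\gen{H,z}i$. Suppose that $v\notin K$. By (U1),
we can amalgamate two copies of $\gen{K,v}i$ so that they meet only in $K$. Since
$V$ is rich as an $i$-structure, the amalgam embeds into $V$ over the first copy.
This yields $v'\ne v$ with $(z,v)\equiv^i_H(z,v')$, contradicting invariance.

Hence every $z$ satisfies $g(z)=t(z)$ for some $L_i$-term $t$ with parameters in
$H$. These terms form a small set. By Lemma~\ref{lem:rich}(b), there are finitely
many of them, $t_1,\dots,t_p$, such that the sets $Z_j=\{z\mid g(z)=t_j(z)\}$
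cover $V$.

By invariance, $Z_j$ is closed under $\equiv^i_H$. So for $z\in Z_j$, no element
realizes the quantifier-free $L_i$-type of $z$ over $H$ together with
$g(x)\ne t_j(x)$. By Lemma~\ref{lem:rich}(b), a single formula of this type
implies membership in $Z_j$. The formulas obtained in this way cover $Z_j$, and by
Lemma~\ref{lem:rich}(b) again, finitely many of them do. Thus each $Z_j$ is
defined by a quantifier-free $L_i$-formula over $H$. A definition by cases
combines $t_1,\dots,t_p$ into a single $L_i$-term.
\end{proof}

\begin{lem}[Descent]\label{lem:descent}
Let $k\ge2$, and assume Proposition~\ref{prop:amalg} below $k$. Let $H$ be a
small substructure of a rich $(k-1)$-structure $V$. If a $k$-name $\alpha$ over
$H$ has the same graph as a $(k-1)$-name over $V$, then it has the same graph as
a $(k-1)$-name over $H$.
\end{lem}
\begin{proof}
Let $(t,\bar c)$ be the given $(k-1)$-name, so $t$ is an $L_{k-2}$-term. Let
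$M=\gen{H,\bar c'}{k-1}$ be a copy of $\gen{H,\bar c}{k-1}$ over $H$, and take a
uniform amalgam for $M$ over $H$. By Lemma~\ref{lem:rich}(c), the identity
$\alpha(z)=t(z,\bar c')$ holds throughout $M\otimes V$. So for $z,v\in V$, we have
$\alpha(z)=v$ if and only if $M\otimes V\models t(z,\bar c')=v$. By (U2) with
$i=k-2$, the latter depends only on the $\equiv^{k-2}_H$-class of $(z,v)$. Hence
the graph of $\alpha$ is $(k-2)$-invariant over $H$, and Lemma~\ref{lem:def}
applies with $l=k-1$ and $i=k-2$.
\end{proof}

\begin{lem}[Intersection]\label{lem:meet}
Let $k\ge1$, and assume Proposition~\ref{prop:amalg} below $k$. Consider a
uniform amalgam for $(k-1)$-structures $H\subseteq M$ and $(k-1)$-structures
$H\subseteq N_0\subseteq N$. Let $V$ be a rich $(k-1)$-structure that has
$M\otimes N$ as a small substructure. If a $k$-name over $\gen{M,N_0}{k-1}$ has
the same graph in $V$ as a $k$-name over $N$, then it has the same graph as a
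$k$-name over $N_0$.
\end{lem}
\begin{proof}
Writing the parameters of the first name as terms over $M\cup N_0$, we obtain an
identity $s(z,\bar a,\bar b)=t(z,\bar c)$ in $V$. Here, $s$ and $t$ are
$L_{k-1}$-terms, and $\bar a$, $\bar b$, $\bar c$ are from $M$, $N_0$, $N$,
respectively.

Let $N^+$ be a rich extension of $N$ in which $N$ is small. By (U2), $M\otimes N$
embeds into $M\otimes N^+$ over $M\cup N$. By Lemma~\ref{lem:rich}(c), the
identity holds in $M\otimes N^+$. So for $z,v\in N^+$, we have $t(z,\bar c)=v$ if
and only if $M\otimes N^+\models s(z,\bar a,\bar b)=v$. By (U2), the latter
depends only on the $\equiv^{k-1}_{N_0}$-class of $(z,v)$. By Lemma~\ref{lem:def}
with $l=i=k-1$, the name $(t,\bar c)$ has the same graph in $N^+$ as a $k$-name
over $N_0$. By Lemma~\ref{lem:rich}(c), this remains true in $V$.
\end{proof}

\begin{lem}[Expansion]\label{lem:expansion}
Let $k\ge1$, and assume Proposition~\ref{prop:amalg} below $k$. Let $V$ be a rich
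$(k-1)$-structure, and let $M_1$ and $M_2$ be $k$-structures whose reducts are
small substructures of $V$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Two $k$-names over the same $M_j$ that have the same graph in $V$ have the
  same value in $M_j$.
\item Suppose that a $k$-name over $M_1$ and a $k$-name over $M_2$ have the same
  value whenever they have the same graph in $V$. Then $V$ can be expanded to a
  model of $T_k$ that has $M_1$ and $M_2$ as substructures. In this model, a
  $k$-name has the value $0$ unless it shares its graph with a $k$-name over
  $M_1$, a $k$-name over $M_2$, or a $(k-1)$-name over $V$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By Lemma~\ref{lem:rich}(c), the two names have the same graph in any model of
$T_k$ that contains $M_j$.

(b) The structures $M_1$ and $M_2$ prescribe values for the graphs of their
$k$-names, and $V$ prescribes values for the graphs of its $(k-1)$-names. It
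suffices to show that these prescriptions are compatible, since all other graphs
can then be given the value $0$. By (a), the hypothesis, and
Lemma~\ref{lem:rich}(a), the only remaining case is that of a $k$-name over $M_j$
sharing its graph with a $(k-1)$-name over $V$. Lemma~\ref{lem:descent} provides
a $(k-1)$-name over $M_j$ with this graph. Its value equals that of the first name
by (a) and that of the second name because $V\models T_{k-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amalg}]
Assume the proposition below $k$.

\medskip\noindent\textsc{Part} (a) \textsc{for} $k=0$:\enskip
We use a coheir. Let $(x_a)_{a\in M}$ be variables. Since $H$ is an elementary
substructure of $M$, every formula over $H$ that is true under $x_a\mapsto a$ has
a solution in $H^M$. Choose an ultrafilter on $H^M$ that contains all these
solution sets. In the corresponding ultrapower of $N$, the coordinate projections
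form a copy of $M$, and the constant functions form a copy of $N$. Let
$M\otimes N$ be the substructure they generate. A projection can equal a constant
only if the constant is in $H$, which gives (U1). Whether a quantifier-free
formula holds of $\bar a$ from $M$ and $\bar b$ from $N$ depends only on which
tuples from $H$ satisfy it together with $\bar b$. This gives (U2).

\medskip\noindent\textsc{Part} (a) \textsc{for} $k\ge1$:\enskip
Fix a uniform amalgam for the reducts of $H\subseteq M$ to $L_{k-1}$. Given a
$k$-structure $N\supseteq H$, let $B=M\otimes N$ be the amalgam of the reducts.
Let $V$ be a rich $(k-1)$-structure that has $B$ as a small substructure.

Suppose that a $k$-name over $M$ and a $k$-name over $N$ have the same graph. By
Lemma~\ref{lem:meet} with $N_0=H$, they share it with a $k$-name over $H$. By
Lemma~\ref{lem:expansion}(a), they have the same value. So we can expand $V$ by
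Lemma~\ref{lem:expansion}(b), with $M_1=M$ and $M_2=N$.

Let $N_0$ be any $L_k$-substructure of $N$ that contains $H$, and let
$B_0=\gen{M,N_0}{k-1}$. The value of a $k$-name $\alpha$ over $B_0$ can be
described as follows:
\begin{itemize}
\item If $\alpha$ shares its graph with a $k$-name over $M$, a $k$-name over
  $N_0$, or a $(k-1)$-name over $B_0$, then it has the value of that name.
\item Otherwise, it has the value $0$.
\end{itemize}
Indeed, Lemma~\ref{lem:meet} allows us to replace $k$-names over $N$ by $k$-names
over $N_0$, and Lemma~\ref{lem:descent} allows us to replace $(k-1)$-names over
$V$ by $(k-1)$-names over $B_0$.

The description shows that $B_0$ is closed under the symbols of $L_k$. For
$N_0=N$, this makes $B$ a $k$-structure, which we take as the amalgam. It inherits
(U1), as well as (U2) for $i<k$.

For (U2) with $i=k$, suppose that $\bar b\equiv^k_H\bar b'$. Let
$N_0=\gen{H,\bar b}k$ and $N_0'=\gen{H,\bar b'}k$. By (U2) for $k-1$, the
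isomorphism $N_0\to N_0'$ and the identity on $M$ extend to an
$L_{k-1}$-isomorphism $B_0\to B_0'$. By Lemma~\ref{lem:rich}, it preserves and
reflects equality of graphs of $k$-names. By the description above, it then
preserves their values. So it is an $L_k$-isomorphism, as required.

\medskip\noindent\textsc{Part} (b):\enskip
Build a chain of $k$-structures of length $\mu$, taking unions at limits. At a
successor stage, use (a) to amalgamate the current structure, one after another,
with all small extensions of all its small substructures, up to isomorphism. By
regularity, each small substructure of the union lies in some stage. So the union
is $\mu$-rich.

\medskip\noindent\textsc{Part} (c):\enskip
It suffices to treat $i=k-1$. Let $U$ be a rich $k$-structure, let $H_0$ be a
small $L_{k-1}$-substructure of it, and let $M_0\supseteq H_0$ be a small
$(k-1)$-structure. Let $H=\gen{H_0}k$. Amalgamate $M_0$ and the reduct of $H$ over
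$H_0$, and embed the result into a rich $(k-1)$-structure $V$. By
Lemma~\ref{lem:expansion} with $M_1=M_2=H$, we can expand $V$ to a $k$-structure
that has $H$ as a substructure. Its small substructure $\gen{M_0,H}k$ embeds into
$U$ over $H$. In particular, $M_0$ embeds into $U$ over $H_0$.
\end{proof}

From now on, we use Lemmas~\ref{lem:def} and~\ref{lem:descent} unconditionally.

\subsection{Sensitivity}\label{ssec:sensitivity}

Let $t$ be a closed $L_n$-term that has the value $v_0$ under an oracle on $D$. We
may assume that $n\ge1$. Let $\kappa=\beth_\omega$, and take $\mu>\kappa$. By
Proposition~\ref{prop:amalg}, the $n$-structure given by the oracle has a
$\mu$-rich extension $U$, and all reducts of $U$ are $\mu$-rich. The value of $t$
in $U$ is still $v_0$. Unless stated otherwise, names are now over $U$, and graphs
and values are taken in $U$.

A \emph{cell} is the graph of an $n$-name. Its \emph{value} is the value of any
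such name, which is well defined since $U\models T_n$. Its \emph{level} is the
least $k$ such that it is the graph of a $k$-name. The level of a name is the
level of its graph.

\begin{defi}[Alterations and Switches]
An \emph{alteration of level $k$} is a finite partial function $\varepsilon$ from
cells of level $k$ to $U$. The \emph{$\varepsilon$-value} of a name with graph $g$
is $\varepsilon(g)$ if this is defined, and its value otherwise.

Let $\alpha$ be a $k$-name, and let $\varepsilon$ be an alteration of level $k-1$.
We write $\alpha^\varepsilon(z)$ for the result of evaluating $\alpha(z)$ with the
$\varepsilon$-values as answers. If $\alpha^\varepsilon(z)\ne\alpha(z)$, we call
$(z,\varepsilon)$ a \emph{switch} for $\alpha$.
\end{defi}

\begin{lem}[Sensitivity]\label{lem:sensitivity}
Let $\alpha$ be a $k$-name of level $k$, where $2\le k\le n$, and let $Z$ be a
small set of cells of level $k-1$. Then $\alpha$ has a switch $(z,\varepsilon)$
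such that $\dom\varepsilon$ is disjoint from $Z$.
\end{lem}
\begin{proof}
Suppose that there is no such switch. Let $H$ be a small $L_{k-1}$-substructure of
$U$ such that $\alpha$ is over $H$ and each cell in $Z$ is the graph of a
$(k-1)$-name over $H$. We show that the graph of $\alpha$ is $(k-2)$-invariant
over $H$. By Lemma~\ref{lem:def}, it is then the graph of a $(k-1)$-name,
contradicting the assumption on its level.

Let $\alpha(z)=v$ and $(z,v)\equiv^{k-2}_H(z',v')$. Let $H'=\gen{H,z',v'}{k-1}$.
Since $U$ is rich as a $(k-2)$-structure, there is an $L_{k-2}$-embedding
$\pi:H'\to U$ that fixes $H$ and maps $(z',v')$ to $(z,v)$. We apply $\pi$ to
names by applying it to their parameters. By Lemma~\ref{lem:rich}, two
$(k-1)$-names $\beta$ and $\gamma$ over $H'$ have the same graph if and only if
$\pi\beta$ and $\pi\gamma$ do.

Let $\beta_1,\dots,\beta_p$ be the names read in the evaluation of $\alpha(z')$.
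They are $(k-1)$-names over $H'$, and their values $u_1,\dots,u_p$ lie in $H'$. By
the previous paragraph, mapping the graph of $\pi\beta_j$ to $\pi u_j$ defines a
function. We claim that $\pi u_j$ is the value of $\pi\beta_j$ in the following
two cases.

\medskip\noindent\textsc{Case 1:}\enskip
The graph of $\pi\beta_j$ is in $Z$. Then it is the graph of a $(k-1)$-name
$\gamma=\pi\gamma$ over $H$. So $\beta_j$ has the same graph as $\gamma$, and
$u_j$ is the value of $\gamma$. This value lies in $H$ and is fixed by $\pi$.

\medskip\noindent\textsc{Case 2:}\enskip
The level of $\pi\beta_j$ is less than $k-1$. We apply Lemma~\ref{lem:descent},
with $k-1$ in place of $k$, to the $L_{k-2}$-substructure $\pi(H')$. It yields a
$(k-2)$-name $\gamma$ over $H'$ such that $\pi\beta_j$ and $\pi\gamma$ have the
same graph. So $\beta_j$ and $\gamma$ have the same graph, and $u_j$ is the value
of $\gamma$. Since $\pi$ is an $L_{k-2}$-embedding, $\pi u_j$ is the value of
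$\pi\gamma$ and hence of $\pi\beta_j$.

\medskip
Restricting the function to the remaining cells, we obtain an alteration
$\varepsilon$ of level $k-1$ whose domain is disjoint from $Z$. Each $\pi\beta_j$
has the $\varepsilon$-value $\pi u_j$. Since $\pi$ commutes with the functions of
$L_0$, the evaluation of $\alpha^\varepsilon(z)$ is step by step the image under
$\pi$ of the evaluation of $\alpha(z')$. Since $(z,\varepsilon)$ is not a switch,
\[
\pi(\alpha(z'))=\alpha^\varepsilon(z)=\alpha(z)=v=\pi(v')
\]
Hence $\alpha(z')=v'$.
\end{proof}

The names \emph{read by} a switch $(z,\varepsilon)$ for $\alpha$ are those read in
the evaluation of $\alpha(z)$ or of $\alpha^\varepsilon(z)$. To make switches
independent of each other, we use the $\Delta$-system lemma \cite{jech}: Any
family of $\kappa^+$ finite sets has $\kappa^+$ members whose pairwise
intersections are all equal to one set, called the root.

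\begin{lem}[Independent Switches]\label{lem:independent}
Let $2\le k\le n$. Let $Y$ be a set of $k$-names of level $k$, and let $P$ be a
set of $(k-1)$-names, both of cardinality at most $\kappa$. Then we can choose a
switch $(z_{\alpha,j},\varepsilon_{\alpha,j})$ for each $\alpha\in Y$ and
$j\in\kappa$ such that the sets $\dom\varepsilon_{\alpha,j}$ are pairwise
disjoint, and each of them contains neither the graph of a name in $P$ nor the
graph of a name read by another chosen switch.
\end{lem}
\begin{proof}
For a switch $x=(z,\varepsilon)$, let $C(x)$ be the finite set of graphs of the
names it reads. By restricting $\varepsilon$, we may assume that
$\dom\varepsilon\subseteq C(x)$.

Fix $\alpha\in Y$. By transfinite recursion, Lemma~\ref{lem:sensitivity} yields
$\kappa^+$ switches for $\alpha$ with pairwise disjoint domains. We keep
$\kappa^+$ of them whose sets $C(x)$ form a $\Delta$-system, with root $C_\alpha$,
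and we discard the finitely many whose domain meets $C_\alpha$.

Let $Z$ consist of the graphs of the names in $P$ and of the elements of all the
roots $C_\alpha$. We go through the pairs $(\alpha,j)$ in some well-order. For
each pair, we choose one of the retained switches $x$ for $\alpha$ such that
$C(x)\setminus C_\alpha$ is disjoint from $Z$ and from $C(x')$ for all earlier
choices $x'$. This is possible because at most $\kappa$ cells must be avoided and
the $\kappa^+$ sets $C(x)\setminus C_\alpha$ are pairwise disjoint.

The domain of $x$ lies in $C(x)\setminus C_\alpha$, so it avoids $Z$ and the sets
$C(x')$ of the earlier choices. It also avoids $C(x'')$ for any later choice $x''$
made for a name $\beta$, because $C_\beta\subseteq Z$ and $C(x'')\setminus C_\beta$
is disjoint from $C(x)$.
\end{proof}

\subsection{Model Construction}\label{ssec:model}

We construct a finitary oracle in two passes. The first pass goes from level $n$
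down to level $1$ and selects the points to be inspected. The second pass goes up
and defines the oracle.

\subsubsection{Selection of Points}

We fix the following choices for each $k\le n$:
\begin{itemize}
\item For a $k$-name $\alpha$ of level less than $k$, we choose a $(k-1)$-name
  $\alpha^-$ with the same graph. Lemma~\ref{lem:rich}(c) provides a
  quantifier-free $L_{k-1}$-formula $q_\alpha$, true of their parameters, that
  guarantees this equality. Let $R_k(\alpha)$ consist of $\alpha^-$ and the names
  read when $q_\alpha$ is evaluated at these parameters.
\item For $k$-names $\alpha$ and $\beta$ with different graphs, we choose a point
  $w_{\alpha,\beta}$ at which they differ. Let $R_k(\alpha,\beta)$ consist of the
  names read in the evaluations of $\alpha(w_{\alpha,\beta})$ and
  $\beta(w_{\alpha,\beta})$.
\end{itemize}

By downward recursion on $k$, we define sets $X_k(J)$ of $k$-names, simultaneously
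for all $J\subseteq\kappa$. Let $X_n(J)$ be the set of names read in the evaluation
of $t$. Given $X_k(J)$, let $Y_k(J)$ be its subset of names of level $k$. If
$k\ge2$, we continue as follows:
\begin{enumerate}
\item Let $P_{k-1}(J)$ be the union of the sets $R_k(\alpha)$ for
  $\alpha\in X_k(J)\setminus Y_k(J)$ and of the sets $R_k(\alpha,\beta)$ for
  $\alpha,\beta\in Y_k(J)$ with different graphs.
\item Choose switches $(z_{\alpha,j},\varepsilon_{\alpha,j})$ by applying
  Lemma~\ref{lem:independent} to $Y_k(\kappa)$ and $P_{k-1}(\kappa)$.
\item Let $X_{k-1}(J)$ consist of $P_{k-1}(J)$ and the names read by the switches
  $(z_{\alpha,j},\varepsilon_{\alpha,j})$ with $\alpha\in Y_k(J)$ and $j\in J$.
\end{enumerate}

Let $X(J)$ be the union of the sets $X_k(J)$. Let $W(J)$ contain the points
$w_{\alpha,\beta}$ for all $k\ge1$ and $\alpha,\beta\in Y_k(J)$ with different
graphs, and the points $z_{\alpha,j}$ for all $k\ge2$, $\alpha\in Y_k(J)$, and
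$j\in J$. Let $A(J)$ consist of $0$, the values of the names in $X(J)$, and the
ranges of the alterations $\varepsilon_{\alpha,j}$ for the same $\alpha$ and $j$.

Finally, let $\NN(J)$ be the least set of names that contains $X(J)$ and has the
following closure property: If $\alpha\in\NN(J)$ and $z\in W(J)$, then $\NN(J)$
contains every name that is read when $\alpha(z)$ is evaluated with arbitrary
answers from $A(J)$.

\begin{lem}\label{lem:count}
There is a finite set $J\subseteq\kappa$ such that $|\NN(J)|<2^{|J|}$.
\end{lem}
\begin{proof}
The sets $X(J)$, $W(J)$, and $A(J)$ grow with $J$ and are finite for finite $J$.
Each step of their construction combines at most two names, or one name and one
index $j$. Hence each of their elements already belongs to the corresponding set
for some subset of $J$ with at most $d=2^n$ elements.

Color each $d$-element set $I\subseteq\kappa$ with a natural number that bounds
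$|X(I)|$, $|W(I)|$, $|A(I)|$, and the sizes of the terms of the names in $X(I)$.
The Erd\H os--Rado theorem \cite{jech} states that every coloring of the
$d$-element subsets of $\beth_{d-1}^+$ with countably many colors has an
uncountable homogeneous set. Since $\kappa>\beth_{d-1}^+$, there is an infinite
set $J_\infty\subseteq\kappa$ all of whose $d$-element subsets have the same
color~$c$.

Let $J\subseteq J_\infty$ have $r\ge d$ elements. Then $X(J)$, $W(J)$, and $A(J)$
have at most $c\,r^d$ elements each, and the terms of all names in $\NN(J)$ have
size at most $c$. In the closure defining $\NN(J)$, a $k$-name gives rise to at
most $c\,|W(J)|\,|A(J)|^c$ names, all of which are $(k-1)$-names. So the closure is
complete after $n$ rounds, and $|\NN(J)|$ is bounded by a polynomial in $r$ that
depends only on $c$ and $n$. It remains to take $r$ large enough.
\end{proof}

We fix such a set $J$ and omit it from the notation.

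\subsubsection{Definition of the Oracle}

A \emph{table} is a function from $W$ to $U$. We will define a function $\Phi$
from tables to $A$ and use the oracle $F_\Phi(g)=\Phi(g|_W)$ on the $L_0$-reduct of
$U$.

For $\beta\in\NN$, let $\tab(\beta)$ be the restriction to $W$ of the graph that
$\beta$ has \emph{under $F_\Phi$}. The answer that $F_\Phi$ gives for $\beta$ is
then $\Phi(\tab(\beta))$. Let $\TT_k$ be the set of tables of the $k$-names in
$\NN$, so that $\TT_0=\emptyset$. By the closure property of $\NN$ and induction on
$k$, the tables of the $k$-names in $\NN$ are determined by the restriction of
$\Phi$ to $\TT_{k-1}$. We can therefore define $\Phi$ successively on
$\TT_1,\dots,\TT_n$. On all other tables, it takes the value $0$.

\begin{lem}\label{lem:oracle}
We can define $\Phi$ and alterations $\varepsilon_k$ of level $k$ such that
$\varepsilon_n$ is empty and the following statements hold for $1\le k\le n$:
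\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $\beta\in X_k$, the answer $\Phi(\tab(\beta))$ is the
  $\varepsilon_k$-value of $\beta$.
\item If $k<n$, then $\varepsilon_k$ is a union of some of the alterations
  $\varepsilon_{\alpha,j}$ with $\alpha\in Y_{k+1}$ and $j\in J$.
\item If $k<n$, then $\tab(\alpha)\notin\TT_k$ for every $\alpha\in Y_{k+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\Phi$ has been defined on $\TT_{k-1}$ and that the statements hold
below $k$. Then the tables in $\TT_k$ are known. If $k\ge2$, statements (1) and
(2) for $k-1$ and Lemma~\ref{lem:independent} imply that
\[
\text{$F_\Phi$ answers every name in $P_{k-1}$ with its value in $U$.}\tag{$*$}
\]

\medskip\noindent\textsc{Step 1: Choice of $\varepsilon_k$.}\enskip
If $k=n$, let $\varepsilon_k$ be empty. Otherwise, let $\alpha\in Y_{k+1}$. Each
set $S\subseteq J$ determines a vector indexed by $J$, whose $j$th entry is
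$\alpha^{\varepsilon_{\alpha,j}}(z_{\alpha,j})$ if $j\in S$ and
$\alpha(z_{\alpha,j})$ if $j\notin S$. By the definition of switches, these
$2^{|J|}$ vectors are distinct. By Lemma~\ref{lem:count}, there is a set $S_\alpha$
whose vector differs from $(\tau(z_{\alpha,j}))_{j\in J}$ for all $\tau\in\TT_k$.
Let $\varepsilon_k$ be the union of the alterations $\varepsilon_{\alpha,j}$ with
$\alpha\in Y_{k+1}$ and $j\in S_\alpha$. It is a function because their domains are
disjoint. This establishes (2).

\medskip\noindent\textsc{Step 2: Definition of $\Phi$ on $\TT_k$.}\enskip
The tables of the names in $Y_k$ are not in $\TT_{k-1}$, by (3) for $k-1$ or
because $\TT_0$ is empty. Moreover, names $\beta,\gamma\in Y_k$ with different
graphs have different tables. Indeed, their evaluations at $w_{\beta,\gamma}$
proceed under $F_\Phi$ as they do in $U$, by ($*$) if $k\ge2$ and because no names
are read if $k=1$. So we may define $\Phi(\tab(\beta))$ to be the
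$\varepsilon_k$-value of $\beta$ for all $\beta\in Y_k$. This element is in $A$. On
the other tables in $\TT_k\setminus\TT_{k-1}$, let $\Phi$ be $0$.

\medskip\noindent\textsc{Step 3: Proof of (1).}\enskip
For $\beta\in Y_k$, the statement holds by construction. Let
$\beta\in X_k\setminus Y_k$, so that $k\ge2$. By ($*$), the formula $q_\beta$
remains true under $F_\Phi$. Since every oracle yields a $(k-1)$-structure,
Lemma~\ref{lem:rich}(c) gives $\tab(\beta)=\tab(\beta^-)$. By ($*$) again, the
answer for $\beta$ is the value of $\beta^-$, which is the value of $\beta$. This
is also the $\varepsilon_k$-value of $\beta$, because the level of $\beta$ is less
than $k$.

\medskip\noindent\textsc{Step 4: Proof of (3).}\enskip
Let $\alpha\in Y_{k+1}$ and $j\in J$. The names read by the switch
$(z_{\alpha,j},\varepsilon_{\alpha,j})$ belong to $X_k$, so by (1) they are
answered with their $\varepsilon_k$-values. By Lemma~\ref{lem:independent}, these
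are their $\varepsilon_{\alpha,j}$-values if $j\in S_\alpha$ and their unaltered
values if $j\notin S_\alpha$. Hence the entries of $\tab(\alpha)$ at the points
$z_{\alpha,j}$ form the vector determined by $S_\alpha$. No table in $\TT_k$ has
these entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finitary}]
By Lemma~\ref{lem:oracle}(1) for $k=n$, the oracle $F_\Phi$ answers all names read
by $t$ with their values in $U$. So $t$ has the value $v_0$ under $F_\Phi$.

It remains to move from $U$ to $D$. Let $\bar w$ enumerate $W$. Since $\Phi$ is $0$
on all but finitely many tables, there are an $L_0$-term $e$ and a tuple $\bar p$
from $U$ such that $F_\Phi(g)=e(g(\bar w),\bar p)$. By recursively replacing each
subterm $G_s(\bar u)$ of $t$ by $e((s(x_i,\bar u))_i,\bar y)$, we obtain an
$L_0$-term $t'(\bar x,\bar y)$. In every model of $T_0$, it computes the value of
$t$ under the oracle $g\mapsto e(g(\bar x),\bar y)$. The sentence
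$\exists\bar x\,\bar y.\ t'(\bar x,\bar y)=v_0$ is true in $U$. Since $T_0$ is
complete, it is true in $D$. Its witnesses define the required finitary oracle.
\end{proof}

\subsection{Full Higher-Order Level}\label{ssec:full}

To apply Theorem~\ref{thm:finitary}, we treat the objects of all types as
individuals and let the oracle perform the applications.

\begin{lem}\label{lem:complete}
If $\varphi$ is true in a Henkin model over $\AAA$, then $\varphi^{[m]}$ is
satisfiable over $\AAA$ for some $m$.
\end{lem}
\begin{proof}
Let $E$ be the disjoint union of the domains $\DD_\sigma$ with $\sigma\in\Theta$.
Let $D$ be the disjoint union of $E$ and the set of all pairs $(j,\bar d\,)$ of a
natural number and a finite tuple over $E$. The distinguished element $0\in D$ is
the pair of zero and the empty tuple. For each base type $\beta\in\Theta$, fix a
function $\rho_\beta:D\to\DD_\beta$ that is the identity on $\DD_\beta$.

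Let $y\in\DD_\sigma$, where $\sigma=\sigma_1\to\cdots\to\sigma_k\to\beta$ is in
$\Theta$ and $k\ge1$. For each $j$, let $g_j$ be any function from the tuples that
have the argument types of $\sigma_j$ to the domain of its result type. We define
$\code(y,\bar g):D\to D$ as the function that maps $0$ to $y$, maps $(j,\bar d\,)$
to $g_j(\bar d\,)$ whenever $1\le j\le k$ and $\bar d$ has the right types, and maps
everything else to $0$. The code determines $y$ and $\bar g$. Hence there is an
oracle $F$ on $D$ such that $F(\code(y,\bar g))=y(g_1)\cdots(g_k)$ whenever each
$g_j$ is, up to currying, an element of $\DD_{\sigma_j}$.

We translate each subterm $t$ of $\varphi$ that has a base type into a term
$t^\circ$ of some language $L_n$ with the same free variables. For a variable $h$,
let $h^\circ=h$. For a free symbol $h$, let $h^\circ$ be the constant for its
denotation. The remaining cases are as follows:
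\begin{itemize}
\item If $t=\cst f\;t_1\cdots t_k$, then $t^\circ=f(t_1^\circ,\dots,t_k^\circ)$,
  where $f$ extends the interpretation of $\cst f$ to $D$.
\item If $t=h\,(\lambda\bar z_1.\,t_1)\cdots(\lambda\bar z_k.\,t_k)$ has type
  $\beta$ and $k\ge1$, then $t^\circ=\rho_\beta(G_s(\bar y))$. Here, $\bar y$ lists
  the free variables of $t$, and $s(u,\bar y)$ is the following definition by
  cases: It returns $h^\circ$ if $u=0$; it returns $t_j^\circ$, with the components
  of $\bar d$ in place of $\bar z_j$, if $u=(j,\bar d\,)$ with $1\le j\le k$ and
  $\bar d$ of the right types; and it returns $0$ otherwise.
\end{itemize}
Consider any oracle $F'$ on $D$ and any well-typed assignment. In the second case,
$t^\circ$ evaluates to
\[
\rho_\beta\bigl(F'(\code(h^\circ,\bar g))\bigr)\tag{$\dagger$}
\]
where $g_j$ maps $\bar d$ to the value of $t_j^\circ$ under $\bar z_j\mapsto\bar d$.
By induction, $t^\circ$ evaluates under $F$ to the denotation of $t$. In particular,
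$\varphi^\circ$ evaluates to true. By Theorem~\ref{thm:finitary}, it also evaluates
to true under an oracle $F'$ that inspects only a finite set $W\subseteq D$.

Choose $m$ and assign to each sample $\cst w$ of type $\sigma$ an element
$|\cst w|\in\DD_\sigma$, in such a way that for all $(j,\bar d\,)\in W$, every
component of $\bar d$ is assigned to some sample. For a free symbol $h$ of
$\varphi$, let $|h|$ be its denotation. If $h$ is a free symbol or a sample of base
type, interpret $\hat h$ as $|h|$. If $h$ has a function type with result type
$\beta$, let
\[
\hat h\bigl((g_j(|\bar{\cst w}|))_{j,\bar{\cst w}}\bigr)
=\rho_\beta\bigl(F'(\code(|h|,\bar g))\bigr)
\]
for all $\bar g$, and define $\hat h$ arbitrarily on argument tuples not of this
form. This is well defined: If two tuples $\bar g$ yield the same arguments on the
left, then their codes agree on $W$.

Let $\theta$ map the free variables of $t$ to samples. By induction on $t$, using
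($\dagger$), the value of $[t\theta]$ equals the value of $t^\circ$ under $F'$ and
the assignment $x\mapsto|x\theta|$. Hence $\varphi^{[m]}$ is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $m$, statements (iii) and (iv) are equivalent, (iii) implies (ii) by
Lemma~\ref{lem:sound}, and (ii) implies (i). We must compute a number $m$ for which
(i) implies (iv), whatever the structure $\AAA$.

Henkin models have a well-known recursive axiomatization in many-sorted first-order
logic, with one sort per type, application symbols, combinators, and extensionality
axioms \cite{henkin,manzano}. From $\varphi$, we thus effectively obtain a
recursively enumerable first-order theory $\Gamma_\varphi$ whose models are, up to
isomorphism, the Henkin models in which $\varphi$ is true. By
Lemma~\ref{lem:complete}, the set
\[
\Gamma_\varphi\cup\{\neg E_m(\varphi)\mid m\ge1\}
\]
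is unsatisfiable. By compactness, and because $E_m(\varphi)$ implies
$E_{m+1}(\varphi)$, there is a single $m$ such that
$\Gamma_\varphi\models E_m(\varphi)$. We find one by enumerating the first-order
consequences of $\Gamma_\varphi$.
\end{proof}

\section{Conclusion}

We showed that in the quantifier-free fragment of higher-order logic, extensionality
can be compiled away. A computable number of sample points per type suffices,
independently of the background theory. Every decision procedure for a
quantifier-free first-order theory therefore extends to formulas with
$\lambda$-expressions and uninterpreted symbols of arbitrary types.

Several questions remain open:
\begin{itemize}
\item Our bound on the number of samples is found by proof search, and the argument
  gives no explicit estimate. It would be useful to know how the optimal bound grows
  with the nesting depth of $\lambda$-expressions, and whether it is polynomial when
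  the depth and the types are fixed.
\item An implementation need not compute the bound. In the absence of a background
  theory, it can run a refutationally complete calculus such as optimistic
  $\lambda$-superposition alongside a solver for
  $\varphi^{[1]},\varphi^{[2]},\dots$, and one of the two will give an answer. We
  have not evaluated this procedure. We also do not know whether a redundancy
  criterion can make saturation terminate by itself on the fragment.
\item The proof relies on each term reading only boundedly many names. This fails
  for interpreted higher-order symbols, such as bounded sums or folds. It remains to
  determine which symbols of this kind can be added while keeping the logic
  decidable.
\end{itemize}

\end{document}
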